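\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Andrews-Dyson-Rhoades\\[4pt]
Conjecture on the spt-Crank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
Andrews, Dyson and Rhoades conjectured that the net number $N_S(m,n)$ of
$S$-partitions of $n$ with spt-crank $m$ is unimodal in $m$. Chen, Ji and Zang
proved this by means of six injections for $m\geq1$ and five further injections
for $m=0$. We give a short proof that treats all $m\geq0$ at once. Starting from
the definition of $N_S(m,n)$, and using only the $q$-binomial theorem and
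telescoping, we write the generating function of $N_S(m,n)-N_S(m+1,n)$ as a sum
of explicit series with nonnegative coefficients. The equivalent inequalities
for the rank, the crank and the rank-set of ordinary partitions follow.

\medskip
\noindent{\bf Keywords}: spt-crank, unimodality, rank, crank, rank-set,
$q$-binomial theorem.

\medskip
\noindent{\bf AMS Classifications}: 05A17, 05A30, 11P81.

\section{Introduction}

The purpose of this paper is to derive the unimodality of the spt-crank from a
single generating function identity. Andrews \cite{Andrews-2008} defined
$spt(n)$ by counting each partition of $n$ as often as its smallest part occurs,
and he found congruences for $spt(n)$ modulo $5$, $7$ and $13$. Andrews, Garvan
and Liang \cite{AGL} explained the first two of these congruences through the
following statistic.

Write $|\lambda|$, $\ell(\lambda)$ and $s(\lambda)$ for the sum of the parts,
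the number of parts and the smallest part of a partition $\lambda$, where
$s(\emptyset)=+\infty$. An $S$-partition of $n$ is a triple
$(\pi_1,\pi_2,\pi_3)$ of partitions such that $|\pi_1|+|\pi_2|+|\pi_3|=n$, the
partition $\pi_1$ is nonempty and has distinct parts, and
$s(\pi_1)\leq\min\{s(\pi_2),s(\pi_3)\}$. Its sign is $(-1)^{\ell(\pi_1)-1}$ and
its spt-crank is $\ell(\pi_2)-\ell(\pi_3)$. The sum of the signs of the
$S$-partitions of $n$ with spt-crank $m$ is denoted by $N_S(m,n)$. Exchanging
$\pi_2$ and $\pi_3$ shows that $N_S(m,n)=N_S(-m,n)$. Thus the following
conjecture of Andrews, Dyson and Rhoades \cite{ADR} says that $N_S(m,n)$ is
unimodal in $m$.

\begin{conj}\label{conj}
The inequality $N_S(m,n)\geq N_S(m+1,n)$ holds for all $m,n\geq0$.
\end{conj}

The conjecture can be restated in terms of ordinary partitions. Dyson's rank
\cite{Dyson-1944} of $\lambda$ is $\lambda_1-\ell(\lambda)$. If $\lambda$ has
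$\omega$ ones, then its crank \cite{AG} is $\lambda_1$ when $\omega=0$, and
$\#\{i\colon\lambda_i>\omega\}-\omega$ when $\omega>0$. Let $N_{\leq m}(n)$ and
$M_{\leq m}(n)$ count the partitions of $n$ whose rank, respectively crank, lies
in $[-m,m]$. As usual, the empty partition has rank and crank $0$, and for $n=1$
one sets $M_{\leq0}(1)=-1$ and $M_{\leq m}(1)=1$ for $m\geq1$.

\begin{thm}[Andrews, Dyson and Rhoades \cite{ADR}]\label{thm-adr}
If $m\geq0$ and $n>1$, then
\[
N_{\leq m}(n)-M_{\leq m}(n)=2\bigl(N_S(m,n)-N_S(m+1,n)\bigr).
\]
\end{thm}

The inequality $N_{\leq m}(n)\geq M_{\leq m}(n)$ had been conjectured by
Bringmann and Mahlburg \cite{BM}, and for $m=0$ by Kaavya \cite{Kaavya}; see the
survey \cite{Chen}. Andrews, Dyson and Rhoades obtained it for fixed $m$ and
large $n$.

Chen, Ji and Zang \cite{CJZ} settled Conjecture \ref{conj} in full. They worked
with Dyson's rank-set \cite{Dyson-1989} of $\lambda$, which is
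$\{i-\lambda_{i+1}\colon i\geq0\}$ with $\lambda_i=0$ for $i>\ell(\lambda)$.
Among the partitions of $n$, let $Q(m,n)$ consist of those whose rank-set
contains $m$, and let $P(-m,n)$ consist of those with rank at least $-m$. They
reduced the conjecture to $|Q(m,n)|\leq|P(-m,n)|$, cut the two sets into six and
eight pieces, and built six injections for $m\geq1$. The case $m=0$ took a
further subdivision and five more injections. We know of no other proof in the
literature.

To state our results, put $(c)_n=(1-c)(1-cq)\cdots(1-cq^{n-1})$ for
$0\leq n\leq\infty$, and
\[
\qb{n}{j}=\frac{(q)_n}{(q)_j(q)_{n-j}}.
\]
All series are formal, each factor $1/(1-c)$ is expanded as $1+c+c^2+\cdots$,
and $[x^k]f$ is the coefficient of $x^k$ in $f$. We call a power series in $q$
\emph{nonnegative} if all its coefficients are nonnegative. Our starting point
is a symmetric form of the generating function.

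\begin{thm}\label{thm-gf}
We have
\begin{equation}\label{gf}
\sum_{m\in\mathbb Z}\sum_{n\geq0}N_S(m,n)z^mq^n
=\sum_{a,b\geq1}z^{a-b}q^{ab}\sum_{s\geq0}q^s\qb{s+a-1}{s}\qb{s+b-1}{s}.
\end{equation}
\end{thm}

From \eqref{gf} we obtain the main result, which contains Conjecture \ref{conj}.

\begin{thm}\label{thm-main}
For every $m\geq0$,
\begin{multline}\label{main}
\sum_{n\geq0}\bigl(N_S(m,n)-N_S(m+1,n)\bigr)q^n\\
=q^{m+1}+\sum_{b>k\geq0}q^{(b+m)(b+k)+k}\,
[x^k]\frac{x-q/x}{(xq^k)_{b-k}\,(q/x)_{b+m}},
\end{multline}
and every term on the right-hand side is nonnegative. In particular,
$N_S(m,n)\geq N_S(m+1,n)$ for all $m,n\geq0$.
\end{thm}

The other two forms of the conjecture are consequences.

\begin{cor}\label{cor}
Let $m\geq0$. Then $N_{\leq m}(n)\geq M_{\leq m}(n)$ for $n\geq0$, and
$|Q(m,n)|\leq|P(-m,n)|$ for $n\geq1$.
\end{cor}

The only result quoted in the proof of Theorem \ref{thm-main} is the
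$q$-binomial theorem. Several ideas, however, come from earlier work. Andrews,
Garvan and Liang \cite{AGL} expanded the same generating function to show that
$N_S(m,n)\geq0$, and their expansion, which differs from \eqref{gf}, was
interpreted combinatorially in \cite{CJZ-2016}. We found \eqref{gf} and
\eqref{main} by rewriting the injections of \cite{CJZ} as operations on
generating functions and iterating them; the shift of the index $b$ in Section 3
reflects the change of Durfee rectangle in those injections. The positivity
argument in Section 4 is the classical Clebsch--Gordan rule, a standard tool for
unimodality (see Stanley \cite{Stanley}). Unlike \cite{CJZ}, we do not exhibit
an explicit injection from $Q(m,n)$ to $P(-m,n)$.

Section 2 contains the proof of Theorem \ref{thm-gf}. In Section 3 we embed the
coefficient of $z^m$ in \eqref{gf} in a family of series $F_k(m)$ and find a
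recurrence in $k$. Summing this recurrence in Section 4 proves Theorem
\ref{thm-main}. Section 5, which is not needed for Conjecture \ref{conj},
interprets \eqref{gf} in terms of ordinary partitions and deduces Corollary
\ref{cor}.

\section{Proof of Theorem \ref{thm-gf}}

We use the $q$-binomial theorem \cite[Theorem 2.1]{Andrews-1976} and its special
case $c=q^{N+1}$:
\begin{equation}\label{qbin}
\frac{(cy)_\infty}{(y)_\infty}=\sum_{i\geq0}\frac{(c)_i}{(q)_i}\,y^i,
\qquad
\frac1{(y)_{N+1}}=\sum_{j\geq0}\qb{N+j}{j}y^j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-gf}]
Let $S(z)$ be the left-hand side of \eqref{gf}, and put $w=q/z$. Grouping the
$S$-partitions according to $s(\pi_1)=r+1$ gives
\[
S(z)=\sum_{r\geq0}q^{r+1}\,\frac{(q^{r+2})_\infty}{(zq^{r+1})_\infty}\cdot
\frac1{(wq^r)_\infty}.
\]
Expand the two fractions by the $q$-binomial theorem, with
$(c,y)=(w,zq^{r+1})$ and $(c,y)=(0,wq^r)$, and sum over $r$. This yields
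\begin{equation}\label{S1}
S(z)=\sum_{i\geq0}z^iq^{i+1}(w)_i
\sum_{l\geq0}\frac{w^l}{(q)_i(q)_l(1-q^{i+l+1})}.
\end{equation}
Summing $(q^{s+1})_{N+1}-(q^s)_{N+1}=(1-q^{N+1})\,q^s(q^{s+1})_N$ over $s\geq0$,
we get $1/(1-q^{N+1})=\sum_{s\geq0}q^s(q)_{s+N}/(q)_s$. With $N=i+l$, the inner
sum in \eqref{S1} therefore equals
\[
\sum_{s,l\geq0}q^s\qb{s+i}{s}\qb{s+i+l}{l}w^l
=\sum_{s\geq0}\qb{s+i}{s}\frac{q^s}{(w)_{s+i+1}}.
\]
Since $(w)_i/(w)_{s+i+1}=1/(wq^i)_{s+1}$, one more use of \eqref{qbin} gives
\[
S(z)=\sum_{i,j,s\geq0}z^iq^{i+1+s}\qb{s+i}{s}\qb{s+j}{s}(wq^i)^j.
\]
This is \eqref{gf}, with $a=i+1$ and $b=j+1$.
\end{proof}

\section{The series $F_k(m)$}

For $a\geq0$ and $b\geq k\geq0$, let
\[
W_k(a,b)=\frac1{(xq^k)_{b-k}\,(q/x)_a}
=\prod_{i=k}^{b-1}\frac1{1-q^ix}\;\prod_{i=1}^{a}\frac1{1-q^i/x}.
\]
This is a power series in $q$ whose coefficients are Laurent series in $x$. Note
that
\begin{equation}\label{edge}
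W_k(a,k)=1/(q/x)_a\quad\text{contains no positive power of }x.
\end{equation}
For $k,m\geq0$, define
\[
F_k(m)=\sum_{b>k}q^{(b+m)(b+k)}\,[x^k]\,W_k(b+m,b).
\]
By \eqref{qbin}, the sum over $s$ in \eqref{gf} is $[x^0]W_0(a,b)$. Hence
Theorem \ref{thm-gf} says that
\begin{equation}\label{F0}
F_0(m)=\sum_{n\geq0}N_S(m,n)q^n.
\end{equation}
The differences $\Delta_k(m)=F_k(m)-F_k(m+1)$ satisfy the following recurrence,
in which $\delta_{k,0}$ is the Kronecker delta.

\begin{pro}\label{pro-rec}
For $k,m\geq0$,
\begin{multline}\label{rec}
\Delta_k(m)-\Delta_{k+1}(m)\\
=\delta_{k,0}\,q^{m+1}
+\sum_{b>k}q^{(b+m)(b+k)+k}\,[x^k]\bigl((x-q/x)\,W_k(b+m,b)\bigr).
\end{multline}
\end{pro}

\begin{proof}
Fix $k$ and $m$, and abbreviate
\[
a=b+m,\qquad t=q^k,\qquad u=q^{b-1},\qquad v=q^a.
\]
Thus $1-tx$ and $1-ux$ are the first and last factors of $(xq^k)_{b-k}$, while
$1-q/x$ and $1-v/x$ are the first and last factors of $(q/x)_a$. For a Laurent
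polynomial $f$ in $x$, whose coefficients may involve $q,t,u,v$, set
\[
L(f)=\sum_{b>k}q^{a(b+k)}\,[x^k]\bigl(f\,W_k(a,b)\bigr).
\]
Then $F_k(m)=L(1)$. We claim that
\begin{align}
F_{k+1}(m)&=L\bigl(v(1-tx)/x\bigr),\label{L1}\\
F_{k+1}(m+1)&=L\bigl((1-tx)(1-ux)/x\bigr)+\delta_{k,0}\,q^{m+1},\label{L2}\\
F_k(m+1)&=L\bigl(qtu+(1-ux)/x\bigr),\label{L3}\\
0&=L\bigl((1-tx)(1-v/x)-t(1-ux)(1-q/x)\bigr).\label{L4}
\end{align}

The right-hand side of \eqref{L1} is
$\sum_{b>k}q^{a(b+k+1)}[x^{k+1}]W_{k+1}(a,b)$. The term $b=k+1$ vanishes by
\eqref{edge}, and the other terms make up $F_{k+1}(m)$.

In \eqref{L2}, the terms of $L$ with $b\geq k+2$ are
$q^{a(b+k)}[x^{k+1}]W_{k+1}(a,b-1)$. The one with $b=k+2$ vanishes by
\eqref{edge}, and the shift $b\to b+1$ turns the others into $F_{k+1}(m+1)$. The
remaining term, $b=k+1$, is
\[
q^{a(2k+1)}\,[x^{k+1}]\frac{1-tx}{(q/x)_a}=-\delta_{k,0}\,q^{m+1}.
\]

For \eqref{L3}, insert $W_k(a+1,b)=W_k(a,b)+q^{a+1}W_k(a+1,b)/x$ into the
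definition of $F_k(m+1)$. Since $q^{b+k}=qtu$, we obtain
\[
F_k(m+1)=L(qtu)+\sum_{b>k}q^{(a+1)(b+k+1)}\,[x^{k+1}]W_k(a+1,b).
\]
The last sum equals $L((1-ux)/x)=\sum_{b>k}q^{a(b+k)}[x^{k+1}]W_k(a,b-1)$, again
by \eqref{edge} and the shift $b\to b+1$.

For \eqref{L4}, let $b>k$ and
\[
G(x)=(1-ux)(1-q/x)W_k(a,b)=\frac1{(xq^k)_{b-k-1}\,(q^2/x)_{a-1}}.
\]
Then $G(qx)=(1-tx)(1-v/x)W_k(a,b)$. As $[x^k]G(qx)=t\,[x^k]G(x)$, each term of
the sum in \eqref{L4} is zero. The claim is established.

By \eqref{L1}--\eqref{L3}, the left-hand side of \eqref{rec} is
$\delta_{k,0}\,q^{m+1}+L(f)$, where
\begin{align*}
f&=1-qtu-(1-ux)/x-v(1-tx)/x+(1-tx)(1-ux)/x\\
&=1-qtu-t(1-ux)-v(1-tx)/x\\
&=t(x-q/x)+(1-tx)(1-v/x)-t(1-ux)(1-q/x).
\end{align*}
Now \eqref{L4} gives $L(f)=L\bigl(t(x-q/x)\bigr)$, which is the sum in
\eqref{rec}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

It remains to see that the terms in \eqref{rec} are nonnegative.

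\begin{lem}\label{lem-pos}
If $a\geq b>k\geq0$, then $[x^k]\bigl((x-q/x)W_k(a,b)\bigr)$ is nonnegative.
\end{lem}

\begin{proof}
Let $y$ be a new variable, and let $\mathcal C$ be the set of series
\[
\sum_{i>j\geq0}c_{ij}(q)\,(x^iy^j-x^jy^i)
\]
with all $c_{ij}(q)$ nonnegative. Put $h_n=x^n+x^{n-1}y+\cdots+y^n$. For $i>j$
we have
\[
(x^iy^j-x^jy^i)\,h_n=\sum_{l=0}^{n}
\bigl(x^{i+n-l}y^{j+l}-x^{j+l}y^{i+n-l}\bigr).
\]
The terms with $l\geq i-j$ cancel under $l\mapsto n+i-j-l$, and the other terms
have $i+n-l>j+l$. So $\mathcal C$ is closed under multiplication by $h_n$, and
hence by $1/((1-q^rx)(1-q^ry))=\sum_{n\geq0}q^{rn}h_n$ for every $r\geq0$. It
follows that
\[
A=\frac{x-y}{(xq^k)_{b-k}\,(yq^k)_{b-k}}\in\mathcal C.
\]
In particular, $[x^iy^j]A$ is nonnegative whenever $i\geq j$. This property is
preserved under multiplication by a series in $y$ and $q$ with nonnegative
coefficients, because $[x^iy^j]$ of the product involves only the $[x^iy^{j'}]A$
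with $j'\leq j$. Since $a\geq b$, it is therefore shared by
\[
B=\frac{A}{(y)_k\,(yq^b)_{a-b}}=\frac{x-y}{(xq^k)_{b-k}\,(y)_a}.
\]
Setting $y=q/x$, we find that the series in the lemma is
$\sum_{j\geq0}q^j\,[x^{j+k}y^j]B$, which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Sum \eqref{rec} over $k\geq0$. Since $\Delta_k(m)$ is divisible by $q^k$, the
left-hand side telescopes to $\Delta_0(m)$, and \eqref{main} follows from
\eqref{F0}. Each term is nonnegative by Lemma \ref{lem-pos} with $a=b+m$.
\end{proof}

For example, take $m=0$. The terms of \eqref{main} with $k=0$ vanish, because
$x\mapsto q/x$ changes the sign of $(x-q/x)W_0(b,b)$. Evaluating the terms with
$(k,b)=(1,2)$ and $(1,3)$, we get
\begin{align*}
\Delta_0(0)&=q+\frac{q^7}{1-q^2}+\frac{q^{13}}{(1-q^2)(1-q^3)(1-q^4)}
+O(q^{17})\\
&=q+q^7+q^9+q^{11}+2q^{13}+2q^{15}+q^{16}+O(q^{17}).
\end{align*}

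\section{Connection to the rank and the crank}

Formula \eqref{gf} has a direct meaning for the sets $P(-m,n)$ and $Q(m,n)$. To
see it, we cut a partition along its $m$-Durfee rectangle \cite{GH}, as is done
in \cite{CJZ}. Recall that $\qb{s+c}{s}$ generates the partitions with at most
$s$ parts, each at most $c$ \cite[Theorem 3.1]{Andrews-1976}. Consequently,
$q^s\qb{s+c-1}{s}$ generates those with exactly $s$ parts, each at most $c$.

\begin{thm}\label{thm-sets}
Let $m\geq0$ and $n\geq1$, and write $P=P(-m,n)$ and $Q=Q(m,n)$. Then
\[
|P\setminus Q|=N_S(m,n)\qquad\text{and}\qquad|Q\setminus P|=N_S(m+1,n).
\]
\end{thm}

\begin{proof}
A partition with at most $m$ parts lies in $P\cap Q$. For any other partition
$\lambda$, let $b\geq1$ be maximal with $\lambda_{b+m}\geq b$, and put $a=b+m$.
Then $\lambda$ consists of a rectangle with $a$ rows and $b$ columns, a
partition $\alpha$ with parts at most $a$ formed by the columns to its right,
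and a partition $\beta$ with parts at most $b$ formed by the rows below it. All
such triples $(b,\alpha,\beta)$ occur exactly once.

The rank of $\lambda$ is $\ell(\alpha)-\ell(\beta)-m$, so $\lambda\in P$ if and
only if $\ell(\beta)\leq\ell(\alpha)$. The sequence $i-\lambda_{i+1}$ is
increasing and $a-1-\lambda_a<m\leq a-\lambda_{a+1}$, so $\lambda\in Q$ if and
only if $\beta_1=b$. Taking $s=\ell(\alpha)$ for $P\setminus Q$ and
$s=\ell(\beta)-1$ for $Q\setminus P$, we obtain the respective generating
functions
\[
\sum_{b\geq1,\,s\geq0}q^{ab+s}\qb{s+a-1}{s}\qb{s+b-1}{s},
\qquad
\sum_{b\geq1,\,s\geq0}q^{(a+1)b+s}\qb{s+a}{s}\qb{s+b-1}{s}.
\]
These are the coefficients of $z^m$ and $z^{m+1}$ in \eqref{gf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first inequality is immediate for $n\leq1$, and for $n>1$ it follows from
Theorems \ref{thm-adr} and \ref{thm-main}. For the second, Theorems
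\ref{thm-sets} and \ref{thm-main} give
\[
|P(-m,n)|-|Q(m,n)|=N_S(m,n)-N_S(m+1,n)\geq0.\qedhere
\]
\end{proof}

\end{document}
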